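\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bfC}{{\mathbb C}}
\newcommand{\bp}{{\overline\partial}}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Positivity and uniqueness for the perturbed scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Futaki proved that the scalar curvature, perturbed by the higher Chern forms with a parameter $t$, is a moment map. In this paper we prove the global uniqueness which such a moment map predicts. If a K\"ahler class on a surface contains an extremal metric and $t$ is small, then up to automorphisms there is exactly one perturbed extremal metric in the whole region where the perturbed symplectic structure is pointwise positive. In dimension $m\ge3$ the same holds in the region where the curvature is at most $\varepsilon_m/|t|$, for a dimensional constant $\varepsilon_m$. We also show that for $t\ne0$ positivity fails somewhere in every K\"ahler class, and that the perturbed Mabuchi energy is never bounded from below.
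\end{abstract}
\maketitle

\section{Introduction}

For a Hamiltonian action on a finite dimensional K\"ahler manifold, the zeros of the moment map in one complexified orbit are unique up to the compact group. By Donaldson \cite{D97} and Fujiki \cite{Fuj} the scalar curvature is a moment map, and a K\"ahler class plays the role of a complexified orbit. The resulting predictions, that extremal metrics are unique and that they minimize the modified Mabuchi energy, are now theorems (see Chen and Tian \cite{CT}, and Berman and Berndtsson \cite{BB}).

Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $m\ge2$, with Chern forms $c_k(\omega)$. Futaki \cite{F06} defined the {\sl perturbed scalar curvature} $S(\omega,t)$ by
\begin{equation}\label{def}
\frac{S(\omega,t)}{2m\pi}\,\omega^m=\sum_{k=1}^m t^{k-1}c_k(\omega)\wedge\omega^{m-k}.
\end{equation}
His main theorem says that for small $t$ it is a moment map on the space $\mathcal J$ of compatible complex structures, with respect to a perturbation $(\cdot,\cdot)_t$ of the $L^2$ metric. A metric is {\sl $t$-perturbed extremal} if the gradient of $S(\omega,t)$ is holomorphic. Futaki constructed such metrics near any extremal metric, and in section 4 of \cite{F06} he left open the perturbed analogue of the results of Chen and Tian.

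Since then, Calabi's decomposition theorem has been extended to these metrics \cite{F08}. Dervan and Hallam \cite{DH} attached a moment map to every combination of Chern classes, with respect to a closed $2$-form which is not required to be positive. For such equations Dervan \cite{De} obtained existence by perturbation in the large volume regime, and a local converse. As far as we know, no earlier result compares two solutions which are not assumed to be close. The usual convexity argument does not apply, since the positivity of $(\cdot,\cdot)_t$ is a condition on the curvature, and the curvature is not controlled along geodesics of K\"ahler metrics.

Our aim is to complete the moment map theorem by a global uniqueness theorem (Theorem \ref{main} in the next section). Suppose that the class contains an extremal metric and that $t$ is small. For $m=2$ we prove uniqueness of perturbed extremal metrics among {\sl all} metrics for which the integrand of $(\cdot,\cdot)_t$ is positive. No bound is assumed on the potential, on the metric or on the norm of the curvature $R$. For $m\ge3$ we prove it under the sole assumption $|t||R|\le\varepsilon_m$. We do not know whether the full region of positivity can be reached for $m\ge3$, nor whether there are solutions outside that region for small $t$.

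In section 2 we study the region of positivity, and show that no single $t\neq0$ makes $(\cdot,\cdot)_t$ positive on a whole K\"ahler class. Section 3 contains estimates for K\"ahler potentials. In section 4 we prove the key step, a weighted integral estimate for the difference of the curvatures of two solutions. Uniqueness is deduced in section 5. In section 6 we show that the lower bound of Chen and Tian has no perturbed analogue, and that solutions for arbitrarily small $t$ force K-semistability.

\section{Positivity of the perturbed symplectic structure}

We regard a K\"ahler curvature tensor $R$, written in a unitary frame, as a Hermitian endomorphism of $\mathrm{Sym}^2\bfC^m$. Its trace is $S(R)=\sum R_{i\bar ij\bar j}$, and its squared norm is $|R|^2=\sum|R_{i\bar jk\bar l}|^2$. Put
$$H(R)=|R|^2-S(R)^2,\qquad \tau=t/2\pi .$$
By (\ref{def}), the value of $S(\omega,t)$ at a point is
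$$S_t(R)=S(R)+t^{-1}N(tR),$$
where $N$ is a $U(m)$-invariant polynomial without constant and linear terms. Fix $\varepsilon_m\in(0,\frac12]$ so that $|dN|\le\frac14$ on the ball of radius $\varepsilon_m$. In this notation the Hermitian form of \cite[(9)]{F06} is
\begin{equation}\label{form}
(\xi,\xi)_t=\frac1{2m\pi}\int_M (dS_t)_R(\xi\otimes\overline\xi)\,\omega^m,\qquad \xi\in\Gamma(\mathrm{Sym}^2T'M).
\end{equation}
The moment map identity of \cite[Theorem 2.2]{F06} is polynomial in $t$, so it holds for all $t$. Only the positivity of (\ref{form}) is at issue.

\begin{definition}
A curvature tensor $R$ is $t$-positive if $(dS_t)_R(\xi\otimes\overline\xi)>0$ for all $\xi\ne0$. It is $t$-admissible if either $m=2$ and $R$ is $t$-positive, or $m\ge3$ and $|t||R|\le\varepsilon_m$. A K\"ahler metric is $t$-positive or $t$-admissible if its curvature is so at every point.
\end{definition}

Since $S(\xi\otimes\overline\xi)=|\xi\otimes\overline\xi|=|\xi|^2$, the inequality $|t||R|\le\varepsilon_m$ implies $t$-positivity. Let $F_t$ be the total Bando character of \cite[section 4]{F06}.

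\begin{theorem}\label{main}
Let $\omega_*$ be an extremal K\"ahler metric on $M$. There is $t_0>0$ such that the following hold for $0<|t|<t_0$.
\begin{enumerate}
\item[(a)] The class $[\omega_*]$ contains a $t$-admissible $t$-perturbed extremal metric, and any two such metrics differ by an element of $\mathrm{Aut}^0(M)$.
\item[(b)] The class contains a $t$-admissible metric of constant perturbed scalar curvature if and only if $F_t=0$. This metric is unique up to $\mathrm{Aut}^0(M)$.
\end{enumerate}
\end{theorem}

The existence in (a) is \cite[Theorem 5.1]{F06}, and (b) follows from (a) and \cite[Proposition 4.2]{F06}. What we have to prove is the uniqueness in (a). First we observe that positivity is a real restriction, however small $t$ is.

\begin{proposition}\label{indef}
For $t\ne0$, every K\"ahler class contains a metric for which $(\nabla''\nabla''u,\nabla''\nabla''u)_t$ takes both signs as $u$ ranges over real functions.
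\end{proposition}

\begin{proof}
Cutting off the terms of order $\ge3$ of a local potential, we obtain a metric in the class which is Euclidean near a point. Add the potential $-\frac k4|z^2|^4\gamma(z/r)$, where $\gamma$ is a cut-off function equal to $1$ near $0$ and $r$ is small. The new form is K\"ahler, and its only curvature component at the origin is $R_{2\bar22\bar2}=k$. If the only components of $R$ are $R_{1\bar11\bar1}=k_1$ and $R_{2\bar22\bar2}=k_2$, then (\ref{def}) gives $S_t=k_1+k_2+\tau k_1k_2/(m-1)$. Choose $k$ with $\tau k<1-m$. Near the origin the integrand of (\ref{form}) is then negative on $(\partial/\partial z^1)^2$ and positive on $(\partial/\partial z^2)^2$. Take $u=\gamma(z/r')\cos(n\,\Re z^j)$ for $j=1,2$, with $r'$ small and $n$ large.
\end{proof}

The next lemma is all that the estimates will use about the equation. Part (a) is a condition of Cordes type.

\begin{lemma}\label{alg}
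Given $\Lambda>0$, there are $c,C>0$ such that the following hold for all small $t\ne0$. Let $R$ be $t$-admissible with $|S_t(R)|\le\Lambda$, let $|R_0|\le\Lambda$, and put
$$\delta=R-R_0,\qquad a=S_t(R)-S_t(R_0),\qquad q=\min(|\delta|^2,\ |\delta|/|t|).$$
\begin{enumerate}
\item[(a)] $H(\delta)\ge cq-Ca^2$.
\item[(b)] $|S(\delta)-a|\le C|t|(q+|\delta|)$.
\item[(c)] If $m=2$, then $\tau R(x,\bar x,y,\bar y)\ge-|x|^2|y|^2$. If in addition $\omega+2\tau\Ric\ge0$, then $|tR|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $|t||R|\le\varepsilon_m$. Then $|\delta|\le1/|t|$ and $q=|\delta|^2$. The quantity $|S(\delta)-a|=|N(tR)-N(tR_0)|/|t|$ is at most $|\delta|/4$, and also at most $C|t|(|\delta|+\Lambda)|\delta|$. This gives (a) and (b).

Now let $m=2$. The $SU(2)$-module $\mathrm{Sym}^2\bfC^2$ has a real structure. In a real orthonormal basis write
$$X=1+\tau R=X_1+iX_2$$
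with $X_1$ real symmetric and $X_2$ real skew. By Schur's lemma $X_2$ corresponds to the traceless Ricci tensor, and evaluation on a product of curves gives $|X_2|=|\tau\Ric^\circ|$. Since $S_t=S+\frac\tau2(|R|^2-2|\Ric|^2+S^2)$, we get
\begin{equation}\label{quadric}
\tr(X\overline X)=|X_1|^2-|X_2|^2=3+e,\qquad e:=2\tau S_t(R)=O(t).
\end{equation}
Thus $(dS_t)_R(\dot R)=\tr(\dot R\,\overline X)$, and $t$-positivity means $X>0$. Evaluating $X$ on the symmetric product of $x$ and $y$ gives the first claim of (c).

Diagonalize $X_1$, with eigenvalues $x_1\ge x_2\ge x_3>0$. From $0<\det X\le x_1x_2x_3-\frac12x_3|X_2|^2$ we have $|X_2|^2\le2x_1x_2$. So (\ref{quadric}) gives $x_3^2\le3+e$, and $x_3\le1.8$. Put $A=\tau R$ and $p=S(A)=\tr X_1-3$. By (\ref{quadric}),
$$H(A)=2|X_1|^2-2(p+3)-e-p^2 .$$
If $p\ge0$, then $2|X_1|^2\ge(p+3-x_3)^2+2x_3^2$ yields
$$H(A)\ge2p(2-x_3)+3(x_3-1)^2-e.$$
If $p\le0$, then $|X_1|^2\ge3+e$ yields $H(A)\ge2|p|-p^2+e$, and $\tr X_1\ge|X_1|\ge1.7$ yields $|p|\le1.3$. In both cases $H(A)\ge0.4|p|-|e|$. Also $H(A)\ge\frac34|A|^2$ when $|p|\le|A|/2$.

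Hence, when $|t||R|\ge\varepsilon_2$ and $t$ is small, we have $H(A)\ge c|A|$, that is, $H(R)\ge c|R|/|t|$. In this range $|\delta|$ is comparable with $|R|$, $q$ is comparable with $|R|/|t|$, and $H(\delta)=H(R)+O(|R|)$. This proves (a) and (b).

Finally, the eigenvalues of $\tau\Ric$ are $p/2\pm|X_2|/\sqrt2$. So $\omega+2\tau\Ric\ge0$ implies $2|X_2|^2\le(p+1)^2$. For $p\ge0$, (\ref{quadric}) gives $2|X_2|^2\ge(p+1.2)^2-8$. Therefore $p\le19$ and $|X|\le\tr X\le22$.
\end{proof}

\section{K\"ahler potentials and envelopes}

By Calabi \cite{Ca}, $\omega_*$ is invariant under a maximal compact torus $T$ of the reduced automorphism group, the group generated by holomorphic vector fields with zeros. For a $T$-invariant $\omega\in[\omega_*]$ let $\mu_\omega$ be the moment map of $T$, normalized so that its image does not depend on $\omega$. By maximality, the $T$-invariant Killing potentials are the affine functions of $\mu_\omega$. The $L^2$-projection of $S(\omega,t)$ to these functions is $\ell_t(\mu_\omega)$, where the affine function $\ell_t$ is polynomial in $t$ and independent of $\omega$ (\cite{Ba}, \cite{FM}, \cite[(28)]{F06}).

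\begin{lemma}
After pull-back by an element of $\mathrm{Aut}^0(M)$, a $t$-positive $t$-perturbed extremal metric $\omega\in[\omega_*]$ is $T$-invariant and satisfies
\begin{equation}\label{eq}
S(\omega,t)=\ell_t(\mu_\omega).
\end{equation}
\end{lemma}

\begin{proof}
This is essentially in \cite{F08}. Define $L$ by $(v,Lu)_{L^2}=(\nabla''\nabla''v,\nabla''\nabla''u)_t$. By positivity, $\ker L$ consists of the complex potentials of holomorphic vector fields. By \cite[Lemma 2.6]{F08}, $\overline{L\bar u}-Lu$ is a constant multiple of the Poisson bracket $\{S(\omega,t),u\}$. Let $T'$ be a maximal torus of Hamiltonian isometries of $\omega$. It contains the flow of $S(\omega,t)$. So if $u\in\ker L$ is $T'$-invariant then $\bar u\in\ker L$, and $\Re u$ and $\Im u$ are Killing potentials belonging to $T'$. Hence $T'$ is maximal in the reduced automorphism group, and is conjugate to $T$. Once $T'=T$, the function $S(\omega,t)$ equals its projection.
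\end{proof}

The proof of \cite[Theorem 5.1]{F06} gives, for small $t$, a $T$-invariant solution of (\ref{eq}) which tends to $\omega_*$ in any prescribed $C^k$ norm as $t\to0$. We call it $\omega_0$, and omit $t$ from the notation. Until the end of section 5,
$$\omega=\omega_0+\ddb\varphi,\qquad\int_M\varphi\,\omega_0^m=0,$$
is an arbitrary $T$-invariant $t$-admissible solution of (\ref{eq}), and $t\neq0$ is small. Positive constants $c,C$ depend only on $(M,\omega_*)$ and on their subscripts. They never depend on $t$ or $\omega$.

Write $\omega_u=\omega_0+\ddb u$, and let $\underline u$ be the mean of $u$ for $\omega_0^m$. There is a uniform $\beta\ge0$ with $u\le\underline u+\beta$ for all $\omega_0$-psh $u$. For bounded $\omega_0$-psh functions put
$$I(u,v)=\int_M(u-v)(\omega_v^m-\omega_u^m)=\sum_{j=0}^{m-1}\int_M i\partial(u-v)\wedge\bp(u-v)\wedge\omega_u^j\wedge\omega_v^{m-1-j},$$
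and $I(u)=I(u,0)$. This is comparable with Aubin's convex functional $J$ and with $I-J$. By \cite[Theorem 1.8]{BBEGZ}, $I$ satisfies the triangle inequality up to a dimensional factor. Put $\alpha=2^{-m}$. If $I(u)$ and all $I(v_j)$ are at most $A$, then
\begin{align}
\int_M i\partial u\wedge\bp u\wedge\omega_{v_1}\wedge\dots\wedge\omega_{v_{m-1}}&\le C\,I(u)^{2\alpha}A^{1-2\alpha},\label{e1}\\
\Big|\int_M u\,(\omega_0^m-\omega_{v_1}\wedge\dots\wedge\omega_{v_m})\Big|&\le C\,I(u)^{\alpha}A^{1-\alpha}.\label{e2}
\end{align}
Here (\ref{e1}) is \cite[Lemma 1.9]{BBEGZ}, applied with the average of the $v_j$. Then (\ref{e2}) follows by integration by parts and the Schwarz inequality.

Write the Hermitian metrics of $\omega$ and $\omega_0$ as $g=g_0e^s$, and put $F=\tr s=\log(\omega^m/\omega_0^m)$. The induced metrics on
$$W=T'M\oplus\det T'M$$
satisfy $h=h_0e^\sigma$ with $\sigma=s\oplus F$. With $|\sigma|^2=\tr\sigma^2$, set
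\begin{gather*}
\zeta=\sqrt{1+|\sigma|^2}-1,\qquad\vt=\min(1,\ |\sigma|+|d\varphi|_{g_0}),\qquad\Omega_j=\omega_0^j\wedge\omega^{m-j},\\
E=\int_MF\,\omega^m,\qquad D=E+I(\varphi).
\end{gather*}
The number $D$ measures the distance between the two solutions. It may be very large or very small, so our estimates must be linear in $D$. We call a continuous $\omega_0$-psh function $u$ {\sl controlled} if $I(u)+|\underline u|\le CD$. Constants in statements about $u$ may depend on this $C$. By the Poincar\'e inequality, a controlled $u$ satisfies
\begin{equation}\label{poin}
\int_M\big((u-\underline u)^2+|du|^2_{g_0}\big)\,\omega_0^m\le CD .
\end{equation}

\begin{lemma}\label{size}
For $0\le j\le m$ and controlled $u$,
$$\int_M\zeta\,\omega^m\le CE,\qquad\int_M\vt^2\,\Omega_j\le C\min(1,D),\qquad\int_M|u-\underline u|\,\vt\,\Omega_j\le CD.$$
\end{lemma}

\begin{proof}
All $\Omega_j$ have the same mass. Applying this to $\Omega_0$ and $\Omega_1$ gives
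$$E=\int_M\tr(e^{-s}-1+s)\,\omega^m,$$
and the integrand is at least $c\zeta$. This is the first inequality.

Let $Z=\{|\sigma|>1\}$. Then $\int_Z(1+|F|)\omega^m\le CE$, so $\int_{M\setminus Z}F\omega^m=O(E)$. Outside $Z$ we have $\Omega_j=(1-jF/m+O(\zeta))\omega^m$. Comparing total masses, we find $\int_Z\Omega_j\le CE$. Together with (\ref{poin}) this gives the second inequality.

For the third, let $\underline u=0$. The integral outside $Z$ is bounded by the Schwarz inequality and (\ref{poin}). On $Z$ we use $|u|\le2\beta-u$ and
$$\int_Zu\,\Omega_j=\int_Mu(\Omega_j-\omega_0^m)-\int_{M\setminus Z}u(\Omega_j-\omega_0^m)+\int_Zu\,\omega_0^m.$$
The first term is $O(D)$ by (\ref{e2}). The others are $O(D)$ by the Schwarz inequality and (\ref{poin}).
\end{proof}

For a continuous function $f$, let $P(f)$ be the largest $\omega_0$-psh function below $f$. It is continuous, and $\omega_{P(f)}^m$ is supported on $\{P(f)=f\}$. The use of such envelopes for a priori estimates follows Guedj and Lu \cite{GL}.

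\begin{lemma}\label{env}
Let $u$ be continuous and $\omega_0$-psh, let $b\ge1$, let $k\ge0$ be a continuous function, and put $\psi=P(bu-k)$. Then
$$I(\psi)+|\underline\psi|\le C_b\Big(I(u)+|\underline u|+\int_Mk\,\omega_\psi^m\Big).$$
\end{lemma}

\begin{proof}
We may assume $\underline u=0$, so that $\underline\psi\le0$. Then
$$I(\psi)+|\underline\psi|\int_M\omega_0^m=-\int_M\psi\,\omega_\psi^m=b\int_Mu(\omega_0^m-\omega_\psi^m)+\int_Mk\,\omega_\psi^m.$$
By (\ref{e2}) and Young's inequality, the first term on the right is at most $\frac12I(\psi)+C_bI(u)$.
\end{proof}

On surfaces the following lemma replaces a curvature bound. The idea of bounding $F$ by an auxiliary potential comes from Chen and Cheng \cite{CC}. Let $\varsigma=\pm1$ be the sign of $t$.

\begin{lemma}\label{chi}
There is a controlled function $\chi\le\varphi$ with the following property. Put
$$w_0=1+D+\beta-\chi .$$
If $m=2$, every eigenvalue of $\varsigma\sigma$ is at most $Cw_0/|t|$.
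\end{lemma}

\begin{proof}
For $m\ge3$ take $\chi=\varphi$. For $m=2$ put
$$f_1=2\varphi,\qquad f_2=2\varphi-4|\tau|(\varsigma F-1),\qquad 2\chi=P(\min(f_1,f_2)).$$
Then $\chi\le\varphi$, and
\begin{equation}\label{Fbd}
\varsigma F\le1+(\varphi-\chi)/(2|\tau|)\le Cw_0/|t|.
\end{equation}
The envelope of a minimum of two smooth functions has bounded Laplacian \cite{DR}. So $\omega_{2\chi}=\omega_{f_j}$ almost everywhere on $\{2\chi=f_j\}$. We have $\omega_{f_1}\le2\omega$ and, for small $t$,
$$\omega_{f_2}=2\omega-\omega_0+4\tau(\Ric\omega-\Ric\omega_0)\le2(\omega+2\tau\Ric\omega).$$
Where $\omega_{f_2}\ge0$, Lemma \ref{alg}(c) therefore gives $\omega_{f_2}\le C\omega$. Hence $\omega_{2\chi}^2\le C\omega^2$. Since $\max(\varsigma F-1,0)\le C\zeta$, Lemmas \ref{size} and \ref{env} show that $2\chi$ is controlled, and so is $\chi$.

Let $u=\log\tr e^{-\varsigma s}$. This is the logarithm of the squared norm of the identity of $T'M$, with one metric on the source and the other on the target. The identity is a holomorphic section, so the bisectional curvature bound in Lemma \ref{alg}(c) gives
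$$|\tau|\,\ddb u\ge-\omega-C|t|\,\omega_0.$$
If $t<0$, then $|\tau|u+\varphi$ is $2\omega_0$-psh, and its mean is bounded above by Jensen's inequality. Thus $|\tau|u\le C-\varphi$.

If $t>0$, consider a maximum point of $\tau u-\varphi+\chi$. There $\varphi-\tau u$, plus a constant, touches the $\frac12\omega_0$-psh function $\chi$ from above. So at that point
$$0\le\tfrac12\omega_0+\ddb(\varphi-\tau u)\le2\omega-\tfrac14\omega_0,$$
whence $u\le\log16$ there. As $\chi\le\varphi$, we get $\tau u\le\tau\log16+\varphi-\chi$ everywhere.

In both cases $u\le Cw_0/|t|$. For $m=2$ we have $\log\tr e^{\varsigma s}=\varsigma F+u$, so the lemma follows from (\ref{Fbd}).
\end{proof}

\section{Bott--Chern forms and a curvature estimate}

Let $R_0$ be the curvature of $\omega_0$ in a unitary frame $(e_j)$, and let $R$ be that of $\omega$ in the unitary frame $(e^{-s/2}e_j)$. Define $\delta$, $a$ and $q$ as in Lemma \ref{alg}. The difference $\mu_\omega-\mu_{\omega_0}$ is bounded and is linear in $d\varphi$. Hence (\ref{eq}) gives
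\begin{equation}\label{abd}
|a|+|\mu_\omega-\mu_{\omega_0}|\le C\vt .
\end{equation}
The goal of this section is the following estimate.

\begin{proposition}\label{key}
$\displaystyle |t|\int_Mw_0\,q\,\omega^m\le o(1)\,D$ as $t\to0$, uniformly in $\omega$.
\end{proposition}

Let $\Theta_r$ be $i$ times the curvature of the metric $h_0e^{r\sigma}$ on $W$, let $\partial_r$ be the $(1,0)$-part of its Chern connection, and put $\Theta=\Theta_1$. The reason for using $W$ is the classical identity
\begin{equation}\label{apte}
-m(m-1)\tr\Theta^2\wedge\omega^{m-2}=H(R)\,\omega^m .
\end{equation}
Here $T'M$ contributes $|R|^2-|\Ric|^2$, and $\det T'M$ contributes $|\Ric|^2-S^2$. We shall integrate (\ref{apte}) against a weight, using the Bott--Chern form behind Donaldson's functional \cite{D85} (compare \cite{We}). Define semipositive $(1,1)$-forms
$$\cG_r=i\tr(\partial_r\sigma\wedge\bp\sigma),\qquad\cG=\int_0^1\cG_r\,dr,\qquad\cG'=\int_0^1(1-r)\,\cG_r\,dr,$$
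and put $B=\tr(\sigma\Theta_0)$. From $\frac d{dr}\Theta_r=i\bp\partial_r\sigma$ and the Bianchi identity,
$$\frac d{dr}\tr(\sigma\Theta_r)=\cG_r-\tfrac12\ddb|\sigma|^2,\qquad\frac d{dr}\tr\Theta_r^2=-2\ddb\tr(\sigma\Theta_r).$$
Integration in $r$ gives
\begin{align}
\tr\sigma(\Theta-\Theta_0)&=\cG-\tfrac12\ddb|\sigma|^2,\label{bc1}\\
\tr\Theta_0^2-\tr\Theta^2&=2\ddb(B+\cG').\label{bc2}
\end{align}
Since $\bp|\sigma|^2=2\tr(\sigma\bp\sigma)$, the Schwarz inequality for $h_0e^{r\sigma}$ gives
\begin{equation}\label{kato}
i\partial\zeta\wedge\bp\zeta\le\big(1-(1+\zeta)^{-2}\big)\,\cG_r .
\end{equation}
In particular $i\partial\zeta\wedge\bp\zeta$ is at most $\cG$ and at most $2\cG'$. Put
$$G=\int_M\cG\wedge\omega^{m-1},\qquad G_0=\int_{|\sigma|\le2}|\nabla\sigma|^2\omega_0^m,\qquad Y_0=\int_Mw_0\,q\,\omega^m,$$
where $\nabla$ and the norm in $G_0$ are those of $g_0$. For controlled $u$, write $\omega_u=\omega+\ddb(u-\varphi)$ and integrate by parts. By (\ref{kato}), (\ref{e1}) and Lemma \ref{size},
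\begin{equation}\label{transfer}
\int_M\zeta\,\omega_u\wedge\omega^{m-1}\le CD+C(GD)^{1/2}.
\end{equation}
We also note that, by the definition of $q$,
\begin{equation}\label{young}
y|\delta|\le(\kappa+|t|y)\,q+y^2/\kappa\qquad(y\ge0,\ \kappa>0).
\end{equation}

\begin{lemma}\label{grad}
We have $G\le C(Y_0+D/|t|)$. Moreover, for every $\kappa>0$,
$$(1+D)\,G_0\le C(\kappa+|t|)Y_0+C_\kappa D.$$
\end{lemma}

\begin{proof}
Where $|\sigma|\le2$, the components of $\Theta-\Theta_0$ in the frame $(e^{-s/2}e_j)$ are those given by $\delta$, up to $O(|\sigma|)$. Elsewhere $\vt=1$, and we estimate $\Theta$ and $\Theta_0$ separately. This gives
\begin{equation}\label{lin}
|\tr\sigma(\Theta-\Theta_0)\wedge\omega^{m-1}|\le C|\sigma|\big(|\delta|\,\omega^m+\vt\,(\omega^m+\Omega_1)\big).
\end{equation}
We claim that
\begin{equation}\label{lin2}
\tr\sigma(\Theta-\Theta_0)\wedge\omega^{m-1}\le C\big(w_0q+\zeta/|t|+\vt^2\big)\omega^m+C\zeta\,\Omega_1 .
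\end{equation}
Where $|\delta|\le1/|t|$ this follows from (\ref{lin}), treating $|\sigma|\le1$ and $|\sigma|>1$ separately. Where $|\delta|>1/|t|$ we must have $m=2$. There $\varsigma\Ric+C\omega/|t|$ is semipositive by Lemma \ref{alg}(c), with trace at most $C|\delta|$. Since $2\tr(\sigma\Theta)\wedge\omega=(\tr(s\Ric)+FS)\,\omega^2$, Lemma \ref{chi} gives
$$\tr(\sigma\Theta)\wedge\omega\le C\big(w_0|\delta|+|\sigma|\big)\,\omega^2/|t|.$$
Also $|B\wedge\omega|\le C(\omega^2+\zeta\Omega_1)$. As $|\sigma|\le\zeta+1$ and $1/|t|\le|\delta|/|t|=q$ there, (\ref{lin2}) follows.

Integrate (\ref{lin2}), and use (\ref{bc1}), Lemma \ref{size} and (\ref{transfer}) with $u=0$. We get $G\le C(Y_0+D/|t|+(GD)^{1/2})$, which proves the first assertion.

Next, (\ref{bc1}) and (\ref{kato}) give
$$\ddb\zeta\ge(1+\zeta)^{-3}\cG-(1+\zeta)^{-1}\tr\sigma(\Theta-\Theta_0).$$
Integrate this against $\omega^{m-1}$, and use $|\sigma|/(1+\zeta)\le\vt$. By (\ref{lin}), (\ref{young}) and Lemma \ref{size},
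$$G_0\le C\int_M\vt|\delta|\,\omega^m+C\min(1,D)\le C(\kappa+|t|)\int_Mq\,\omega^m+C_\kappa\min(1,D).$$
The second assertion follows because $1+D\le w_0$.
\end{proof}

Let $\gamma$ be a smooth function of $|\sigma|^2$ with values in $[0,1]$, equal to $1$ for $|\sigma|\le1$ and to $0$ for $|\sigma|\ge2$. Put
$$\Phi=\gamma\,\Re\tr\big(\Theta_0\wedge(\Theta-\Theta_0)\big)\wedge\omega^{m-2}.$$

\begin{lemma}\label{pt}
We have $|\int_M\Phi|\le CG_0$, and pointwise
$$c\,q\,\omega^m\le(\tr\Theta_0^2-\tr\Theta^2)\wedge\omega^{m-2}+2\Phi+C\vt^2(\omega^m+\Omega_2).$$
\end{lemma}

\begin{proof}
We have $\Theta-\Theta_0=i\bp(e^{-\sigma}\partial_0e^\sigma)$ and $\bp\Theta_0=0$. Integration by parts moves $\bp$ to $\gamma$ and gives the first claim.

Where $|\sigma|\le1$, the first two terms on the right side of the second claim add up to $-\Re\tr(\Theta-\Theta_0)^2\wedge\omega^{m-2}$. Where $|\sigma|>1$, we have $\vt=1$, $H(R)=H(\delta)+O(1+|\delta|)$, $\Phi=O(1+|\delta|)\omega^m$ and $\tr\Theta_0^2\wedge\omega^{m-2}=O(\Omega_2)$. The identity (\ref{apte}) is algebraic, and applies to $\delta$ as well as to $R$. So in both regions the two terms add up to
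$$\frac{H(\delta)}{m(m-1)}\,\omega^m+O\big(\vt|\delta|\,\omega^m+\vt^2(\omega^m+\Omega_2)\big).$$
Now apply Lemma \ref{alg}(a), (\ref{abd}), and (\ref{young}) with a small fixed $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
In view of (\ref{bc2}) and $\cG'\ge0$, we want a weight above $w_0$ whose complex Hessian has a small upper bound. Given $\eta\in(0,1)$, put
$$\psi=P\big((1+\eta^{-1})\chi\big),\qquad w=1+D+\beta+\eta(\varphi-\psi),\qquad Y=\int_Mw\,q\,\omega^m.$$
By Lemma \ref{env}, $\psi$ is controlled, with a constant $C_\eta$. Since $\chi\le\varphi$,
$$w\ge w_0\ge1+D,\qquad\ddb w=\eta(\omega-\omega_\psi),\qquad\underline w\le C_\eta(1+D).$$
In particular $Y_0\le Y$ and $|w-\underline w|\le C_\eta w$. Writing $w=\underline w+(w-\underline w)$, we see from Lemma \ref{size} that $\int_Mw\vt^2\Omega_j\le C_\eta D$. So Lemma \ref{pt} and (\ref{bc2}) give
\begin{equation}\label{Y}
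cY\le\int_M\ddb w\wedge(B+\cG')\wedge\omega^{m-2}+\int_Mw\,\Phi+C_\eta D.
\end{equation}

The form $\Phi$ is supported in $\{|\sigma|\le2\}$, and $|\Phi|\le C(|\delta|+\vt)\omega^m$. By (\ref{young}) with $y=|w-\underline w|$, (\ref{poin}), and Lemmas \ref{grad} and \ref{pt},
$$\int_Mw\,\Phi\le C\underline w\,G_0+\int_M|w-\underline w||\Phi|\le C_\eta(\kappa+|t|)Y+C_{\eta,\kappa}D.$$
Since $\bp\Theta_0=0$, we have $|\bp(\gamma B)|\le C|\nabla\sigma|$. One integration by parts and (\ref{poin}) give
$$\int_M\ddb w\wedge\gamma B\wedge\omega^{m-2}\le C_\eta(DG_0)^{1/2}\le C(\kappa+|t|)Y+C_{\eta,\kappa}D.$$

It remains to treat $(1-\gamma)B+\cG'$. Let $\Xi$ be the closed positive current $\omega_\psi\wedge\omega^{m-2}$, and put $G'=\int_M\cG'\wedge\Xi$. Since $\pm(1-\gamma)B\le C\zeta\omega_0$, the remaining part of the first integral in (\ref{Y}) is at most
\begin{equation}\label{rest}
\eta\Big(G+C\int_M\zeta\,\Omega_1\Big)+\eta\Big(C\int_M\zeta\,\omega_0\wedge\Xi-G'\Big).
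\end{equation}
Write $\omega_0=\omega-\ddb\varphi$ and integrate by parts. By (\ref{kato}) and (\ref{e1}),
$$\int_M\zeta\,\omega_0\wedge\Xi\le\int_M\zeta\,\omega_\psi\wedge\omega^{m-1}+C_\eta(G'D)^{1/2}.$$
The last term is absorbed by $-G'$, at the cost of $C_\eta D$. By (\ref{transfer}) for $u=0$ and $u=\psi$, the quantity (\ref{rest}) is therefore at most $2\eta G+C_\eta D$.

Collecting these bounds and using Lemma \ref{grad}, we obtain
$$Y\le C\eta\,(Y+D/|t|)+C_\eta(\kappa+|t|)Y+C_{\eta,\kappa}D,$$
where the first constant does not depend on $\eta$. Take $\eta$ small, then $\kappa$ small, and then $t$ small. We conclude that $|t|Y_0\le(C\eta+C_\eta|t|)D$. Since $\eta$ can be arbitrarily small, the proposition follows.
\end{proof}

\section{Uniqueness of perturbed extremal K\"ahler metrics}

We use the {\sl unperturbed} modified Mabuchi energy $\cM$ on $T$-invariant K\"ahler potentials. It is defined by
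$$d\cM_u(\dot u)=\int_M\dot u\,f_u\,\omega_u^m,\qquad f_u=\ell_0(\mu_{\omega_u})-S(\omega_u,0).$$
It depends only on the metric, and is invariant under $T^{\bfC}$. We need three known facts.

First, $\cM$ is convex along the weak geodesic $(u_r)_{0\le r\le1}$ joining smooth potentials $u$ and $v$, and its initial slope is at least $\int_M\dot u_0f_u\omega_u^m$ (\cite{BB}, \cite{La}). Put $\rho=v-u-\dot u_0$. The geodesic is convex in $r$ and lies above $u+r\inf(v-u)$. The Monge--Amp\`ere energy is affine along it, so $\int_M\rho\,\omega_u^m$ is the $J$-functional of $v$ based at $u$. Hence
\begin{equation}\label{slope}
\begin{gathered}
\cM(v)-\cM(u)\ge\int_M(v-u-\rho)\,f_u\,\omega_u^m,\\
0\le\rho\le v-u-\inf(v-u),\qquad\int_M\rho\,\omega_u^m\le I(u,v).
\end{gathered}
\end{equation}

Second, $\omega_*$ minimizes $\cM$, and every $T$-invariant $\omega'\in[\omega_*]$ satisfies
\begin{equation}\label{coer}
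\cM(\omega')-\cM(\omega_*)\ge c\inf_{g\in T^{\bfC}}I(g^*\omega',\omega_*)-C .
\end{equation}
Moreover, a minimizing sequence with $I$ bounded has a subsequence converging with respect to $I$ to a point of the $T^{\bfC}$-orbit of $\omega_*$. See \cite[Theorem 1 and sections 6, 7]{AJL}, which extends \cite{BDL}.

Third, by Chen's formula \cite{Ch}, $\cM(\varphi)-\cM(0)=E+\Psi(1)$, where $\Psi(0)=0$ and
$$\Psi'(r)=\int_M\varphi\,\big(\ell_0(\mu_{\omega_{r\varphi}})\,\omega_{r\varphi}^m-m\Ric\omega_0\wedge\omega_{r\varphi}^{m-1}\big).$$
Differentiating and integrating by parts, we find
$$\Psi''(r)=m\int_Mi\partial\varphi\wedge\bp\varphi\wedge\big((m-1)\Ric\omega_0-\ell_0(\mu_{\omega_{r\varphi}})\,\omega_{r\varphi}\big)\wedge\omega_{r\varphi}^{m-2}=O(I(\varphi)).$$
Therefore
\begin{equation}\label{breg}
\cB:=\cM(\varphi)-\cM(0)-\int_M\varphi f_0\,\omega_0^m=E+O(I(\varphi)).
\end{equation}

\begin{lemma}\label{upper}
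$\cB\le o(1)\,D$ as $t\to0$, uniformly in $\omega$.
\end{lemma}

\begin{proof}
By (\ref{eq}) we have $|f_0|\le C|t|$ and
$$f_\varphi-f_0=(\ell_0-\ell_t)(\mu_\omega)-(\ell_0-\ell_t)(\mu_{\omega_0})+a-S(\delta).$$
So $|f_\varphi-f_0|\le C|t|(\vt+q+|\delta|)$, by (\ref{abd}) and Lemma \ref{alg}(b). Apply (\ref{slope}) with $u=\varphi$ and $v=0$. Then $0\le\rho\le\beta-\varphi$, $\int_M\rho\,\omega^m\le D$, and
$$\cB\le\int_M(\varphi+\rho)(f_\varphi-f_0)\,\omega^m+\int_M\rho f_0\,\omega^m+\int_M\varphi f_0\,(\omega^m-\omega_0^m).$$
Since $|\omega^m-\omega_0^m|\le C\vt(\omega^m+\omega_0^m)$, the last two terms are $O(|t|D)$ by Lemma \ref{size}. For the first term use $|\varphi|+\rho\le Cw_0$ and $\rho|\delta|\le\rho(1+q)$. Where $|\sigma|>1$ use $|\varphi||\delta|\le|\varphi|(\vt+q)$. Where $|\sigma|\le1$ use (\ref{young}) with $y=|\varphi|$ and $\kappa=1$, together with (\ref{poin}). We get $\cB\le C|t|(D+Y_0)$, and Proposition \ref{key} applies.
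\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first normalize $\omega$. The function $g\mapsto(I-J)(g^*\omega)$, based at $\omega_0$, is proper on $T^{\bfC}/T$. Indeed, for $\omega=\omega_0$ it is strictly convex with a minimum at the identity, and the general case follows from the quasi-triangle inequality. So we may assume that its minimum is attained at $g=1$. The first variation gives $\int_Mk\,(\omega^m-\omega_0^m)=0$ for every affine function $k$ of $\mu_{\omega_0}$. Expanding along $\omega_{r\varphi}$ as we did for $\Psi$, we obtain
\begin{equation}\label{gauge}
\Big|\int_M\varphi\,\Delta_{\omega_0}k\ \omega_0^m\Big|\le C\|k\|_{C^2}\,I(\varphi).
\end{equation}

Suppose that the theorem is false. Then there are $t_n\to0$ and normalized solutions $\varphi_n$ with $I_n=I(\varphi_n)>0$. The index $n$ is dropped from $\omega_0$ and $f_u$, and we pass to subsequences freely. By (\ref{breg}) and Lemma \ref{upper},
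\begin{equation}\label{small}
E_n\le CI_n,\qquad\cB_n\le o(1)\,I_n .
\end{equation}

{\it Step 1: $I_n\to0$.} We know that $\|\varphi_n\|_{L^1}\le C$, $f_0\to0$ and $\omega_0\to\omega_*$. So (\ref{small}) gives $\cM(\varphi_n)-\cM(\omega_*)\le o(1)(1+I_n)$. By the normalization and the quasi-triangle inequality,
$$I_n\le C\inf_{g\in T^{\bfC}}I(g^*\omega_{\varphi_n},\omega_*)+o(1).$$
Hence $I_n$ is bounded by (\ref{coer}), and the sequence is minimizing. By the second fact above, the right side tends to $0$.

{\it Step 2: the rescaled potentials tend to zero.} Put $r_n=I_n^{1/2}$ and $v_n=\varphi_n/r_n$. These functions are bounded in $W^{1,2}$. Fix $p$ with $2<p<2m/(m-1)$. Then $v_n\to v$ in $L^p$, where $v$ is $T$-invariant with mean zero. We claim that $v=0$.

Let $u$ be a smooth $T$-invariant function, and let $\mathcal L=(\nabla''\nabla'')^*\nabla''\nabla''$ be the Lichnerowicz operator of $\omega_*$. The function $f$ vanishes at $\omega_*$, and its linearization there is $\mathcal L$. Since $\omega_0\to\omega_*$,
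$$f_{ru}\,\omega_{ru}^m=\big(f_0+r\,\mathcal Lu+o(1)\,r\big)\,\omega_0^m$$
uniformly for $0\le r\le r_n$. Integration in $r$ gives
$$\cM(r_nu)-\cM(0)=r_n\int_Muf_0\,\omega_0^m+\tfrac12r_n^2\langle\mathcal Lu,u\rangle+o(r_n^2),$$
where the bracket is that of $L^2(\omega_*^m)$. Now apply (\ref{slope}) to the pair $(r_nu,\varphi_n)$. The term with $\rho$ is $o(r_n^2)$, because $I(r_nu,\varphi_n)=O(r_n^2)$ and $f_{r_nu}\to0$ uniformly. Adding the two relations, we find
$$\cB_n\ge r_n^2\big(\langle\mathcal Lu,v\rangle-\tfrac12\langle\mathcal Lu,u\rangle-o(1)\big).$$
By (\ref{small}), $\langle\mathcal Lu,v\rangle\le\frac12\langle\mathcal Lu,u\rangle$ for all $u$. Scaling $u$ shows that $\langle\mathcal Lu,v\rangle=0$. So $v$ is a smooth $T$-invariant Killing potential, that is, an affine function of $\mu_{\omega_*}$. Take for $k$ the same affine function of $\mu_{\omega_0}$, divide (\ref{gauge}) by $r_n$, and let $n\to\infty$. We get $\langle v,\Delta v\rangle=0$, and so $v=0$.

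{\it Step 3: the contradiction.} For each $b\ge1$ we have $b\varphi_n\ge P(b\varphi_n)$, and the mean of $P(b\varphi_n)$ is bounded by Lemma \ref{env}. By Tian \cite{Ti} there is $\alpha_0>0$ with $\int_Me^{-\alpha_0(\psi-\underline\psi)}\omega_0^m\le C$ for all $\omega_0$-psh $\psi$. As $\varphi_n\le\beta$, it follows that $e^{|\varphi_n|}$ is bounded in $L^A(\omega_0^m)$ for every $A<\infty$.

Apply the inequality $xy\le(1+y)\log(1+y)-y+e^x-1-x$ with $x=-A\varphi_n$ and $y=e^{F_n}-1$, and integrate against $\omega_0^m$. By H\"older's inequality and Step 2,
$$AI_n\le E_n+A^2\int_M\varphi_n^2\,e^{A|\varphi_n|}\,\omega_0^m\le E_n+C_A\|v_n\|_{L^p}^2I_n=E_n+o(I_n).$$
For large $A$ this contradicts (\ref{small}).
\end{proof}

\section{The perturbed Mabuchi energy and K-semistability}

The perturbed Mabuchi energy $\nu_t$ of \cite[section 4]{F06} is defined by
$$d\nu_t(\dot\varphi)=-\int_M\dot\varphi\,\big(S(\omega,t)-\widehat S_t\big)\,\omega^m,$$
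where $\widehat S_t$ is the average of $S(\omega,t)$. The functional $\nu_0$ is bounded from below whenever it has a critical point. This fails for every other $t$, even in the situation of Theorem \ref{main}(b).

\begin{theorem}
If $m\ge2$ and $t\ne0$, then $\inf\nu_t=-\infty$ and $\sup\nu_t=+\infty$ on every K\"ahler class.
\end{theorem}

\begin{proof}
As in Proposition \ref{indef}, choose $\omega$ in the class which is Euclidean on a coordinate ball. Let $\gamma\ge0$ be a nonzero cut-off function supported there. With $x_j=z^j+\bar z^j$, put
$$v=\cos x_1+\cos x_2+\cos(x_1+x_2),\qquad\varphi=\epsilon\,n^{-2}\,\gamma\ v(nx_1,nx_2).$$
For small $|\epsilon|$, the forms $\omega_r=\omega+r\,\ddb\varphi$ are K\"ahler for $0\le r\le1$ and all $n\geq1$. In the coframe $(n\,dz^1,n\,dz^2,dz^3,\dots,dz^m)$ the curvature form $\bp(g_r^{-1}\partial g_r)$ has coefficients $O(\epsilon)$. Hence
$$c_1(\omega_r)\wedge\omega_r^{m-1}=O(n^2)\,\omega^m,\qquad c_k(\omega_r)\wedge\omega_r^{m-k}=O(|\epsilon|^kn^4)\,\omega^m .$$
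More precisely $R_{i\bar jk\bar l}=-r\epsilon n^2(\gamma v_{ijkl}+O(\epsilon)+O(1/n))$, where the derivatives of $v$ are evaluated at $nx$. So for some $c>0$,
$$c_2(\omega_r)\wedge\omega_r^{m-2}=c\,r^2\epsilon^2n^4\big(\gamma^2Q(nx)+O(\epsilon)+O(1/n)\big)\,\omega^m,$$
where
\begin{align*}
Q&=v_{1111}v_{2222}-4v_{1112}v_{1222}+3v_{1122}^2\\
&=\cos x_1\cos x_2+(\cos x_1+\cos x_2)\cos(x_1+x_2).
\end{align*}
The mean of $vQ$ over a period is $3/4$. Therefore, for fixed $t$ and as $n\to\infty$,
$$\nu_t(\omega_1)-\nu_t(\omega)=-c'\,t\,\epsilon^3n^2\Big(\int_M\gamma^3\omega^m+O(\epsilon)+o(1)\Big)+O(1)$$
with $c'>0$. Fix a small $\epsilon$ of either sign and let $n\to\infty$.
\end{proof}

Admissible zeros of the moment map nevertheless imply stability in the following sense. No extremal metric is assumed to exist here.

\begin{theorem}
Let $L$ be an ample line bundle on $M$. Suppose that for a sequence of nonzero $t\to0$ the class $c_1(L)$ contains a $t$-admissible metric of constant perturbed scalar curvature. Then $(M,L)$ is K-semistable.
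\end{theorem}

\begin{proof}
Let $\omega$ be such a metric, and apply Lemma \ref{alg} with $R_0=0$. By (\ref{apte}), $\int_MH(R)\,\omega^m$ depends only on the class. So part (a) gives $\int_Mq\,\omega^m\le C$, and then part (b) gives
$$\int_M|S(\omega,0)-\widehat S_0|\,\omega^m\le C|t| .$$
The inequality (\ref{slope}) holds also for $\nu_0$ on all K\"ahler potentials \cite{BB}. If $u$ is the potential of $\omega$ with respect to a fixed metric, it yields
$$\nu_0(v)\ge\nu_0(u)-C|t|\sup|v-u|$$
for every K\"ahler potential $v$. A normal ample test configuration defines a ray of smooth K\"ahler potentials $v_r$ with $\sup|v_r|\le C'(1+r)$. By \cite{BHJ}, $\lim_{r\to\infty}\nu_0(v_r)/r$ exists and is at most a fixed positive multiple of the Donaldson--Futaki invariant. By the last inequality this limit is at least $-CC'|t|$. Letting $t\to0$, we see that the Donaldson--Futaki invariant is nonnegative.
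\end{proof}

\end{document}
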